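\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\trdeg}{tr.deg}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\kb}{\overline{k}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Lt}{(\!(1/t)\!)}
\newcommand{\Ot}{[\![1/t]\!]}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Uniform bounds for linear relations]{Uniform bounds for linear relations on tensor powers of the Carlitz module}
\author{Claude}
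\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G09, 11J93, 11J72}
\keywords{Carlitz polylogarithms, tensor powers of the Carlitz module, unlikely intersections}

\begin{document}

\begin{abstract}
We prove the analogue of the Zilber--Pink conjecture for $\Fq$-linear subvarieties, of any dimension, in products of tensor powers $\bC^{\otimes n}$ of the Carlitz module with $n$ prime to the characteristic. It follows that the linear relations among fewer than $n$ values of the $n$-th Carlitz polylogarithm at algebraic points come from one finite list, whatever the heights and degrees of the points. Outside a single hypersurface these values are algebraically independent. Both statements fail for $n$ values. We also obtain a $v$-adic linear independence theorem which is uniform in $v$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and the main result}
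A point of $\mathbb{G}_m^\ell(\overline{\mathbb{Q}})$ has a lattice of multiplicative relations. Masser \cite{Mas88} bounded a basis of this lattice in terms of the height of the point and its field of definition. Some dependence on the point is unavoidable, because every relation has solutions. The philosophy of unlikely intersections \cite{BMZ99,Zil02,Pin05} predicts that the dependence disappears when the point moves on a fixed variety and has more relations than the dimension of that variety accounts for. We prove a statement of this kind for tensor powers of the Carlitz module.

Let $q$ be a power of a prime $p$. Put $A=\Fq[\theta]$, $k=\Fq(\theta)$ and $\bA=\Fq[t]$, and fix an algebraic closure $\kb$ of $k$. The $n$-th tensor power $\bC^{\otimes n}$ of the Carlitz module \cite{AT90} is $\mathbb{G}_a^n$ with the action $a\mapsto[a]$ of $\bA$ given by
\[
[t](x_1,\dots,x_n)=(\theta x_1+x_2,\ \dots,\ \theta x_{n-1}+x_n,\ \theta x_n+x_1^q).
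\]
Fix positive integers $n_1,\dots,n_\ell$ \emph{prime to $p$}, called the weights, and let
\[
E=\bC^{\otimes n_1}\times\dots\times\bC^{\otimes n_\ell}.
\]
The \emph{relation module} of $P=(P_1,\dots,P_\ell)\in E(\kb)$ is $G(P)=\bigoplus_nG_n(P)\subset\bA^\ell$, where
\[
G_n(P)=\Bigl\{(a_i)_{n_i=n}\ \Big|\ \sum_{n_i=n}[a_i]P_i=0\Bigr\}.
\]
A \emph{special subvariety} of $E$ is an irreducible component of the locus defined by a set of such relations. A nonzero relation of weight $n$ defines a locus of codimension $n$. For an irreducible subvariety $V$, let $S(V)$ be the smallest special subvariety containing $V$. The \emph{defect} of $V$ is $\dim S(V)-\dim V$. As in \cite{HP16}, an irreducible $V\subset X$ is \emph{optimal} in $X$ if every strictly larger irreducible subvariety of $X$ has strictly larger defect. The Zilber--Pink statement for $X$ is that $X$ has finitely many optimal subvarieties.

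An \emph{$\Fq$-linear subvariety} of $E$ is a nonempty closed subset defined by equations $\sum_{i,j}c_{ij}x_i^{q^j}=c$ in the coordinates $x_i$ of $E$, with $c_{ij},c\in\kb$. It is a coset of an algebraic subgroup, and is therefore equidimensional.

\begin{thm}\label{Thm:Main}
Let $X\subset E$ be an $\Fq$-linear subvariety. There is a finite set $\mathcal{S}$ of special subvarieties such that every $P\in X(\kb)$ lies in some $S\in\mathcal{S}$ with
\begin{equation}\label{Eq:Typical}
\dim S-\dim S(P)=\dim(X\cap S)-\dim(X\cap S(P)).
\end{equation}
In particular, $X$ has only finitely many optimal subvarieties.
\end{thm}

\begin{cor}\label{Cor:Relations}
There is a constant $C=C(X)$ with the following property. For $P\in X(\kb)$, let $G_n'(P)$ be the submodule of $G_n(P)$ generated by its elements of $t$-degree at most $C$. Then
\[
\sum_n n\cdot\rank_{\bA}\bigl(G_n(P)/G'_n(P)\bigr)\le\dim X.
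\]
If $\dim X<\min_in_i$, then $G(P)$ takes only finitely many values on $X(\kb)$.
\end{cor}

Analogues of Masser's bound for $\bC^{\otimes n}$ were proved by Denis \cite{Den92a}, using canonical heights, and by Chen and Harada \cite[Thm.~1.1]{CH23}, using a Frobenius difference equation. Their bounds depend on the points. The closest results in the literature on unlikely intersections are the Manin--Mumford theorems of Scanlon \cite{Sca02} for Drinfeld modules and of Saettone \cite{Sae26} for pure uniformizable Anderson modules, and the theorem of Brownawell and Masser \cite{BM22} on curves in the cube of the Carlitz module. For abelian varieties over $\overline{\mathbb{Q}}$, a proof of the Zilber--Pink conjecture by Vojta's method and equidistribution appears in the preprint \cite{OAI26}.

Our proof has two parts. The first bounds an unlikely relation by the logarithm of the height of the point. It combines Siegel's lemma with Frobenius congruences, used as in \cite{Dob79,Den92b,AD00}. The second removes the height. We differentiate in $\theta$, in the spirit of Manin's proof of the Mordell conjecture over function fields. This shows that the unlikely intersection persists in a quotient of $E$ where the height has smaller order of magnitude. The device of passing to such a quotient is also used in \cite{OAI26}.

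The result has two limitations. We do not treat subvarieties which are not $\Fq$-linear, and the proof gives no effective value for $C(X)$.

\subsection{Carlitz polylogarithms at algebraic points}
Embed $\kb$ in the completion $\mathbb{C}_\infty$ of an algebraic closure of $\Fq(\!(1/\theta)\!)$, and let $\tilde\pi\in\mathbb{C}_\infty$ be the Carlitz period. The $n$-th Carlitz polylogarithm (CPL) of Anderson and Thakur \cite{AT90} is
\[
\Li_n(z)=\sum_{i\ge0}\frac{z^{q^i}}{L_i^n},\qquad L_i=\prod_{j=1}^i(\theta-\theta^{q^j}).
\]
It converges on $\mathbb{D}_n=\{\alpha\in\kb\mid|\alpha|_\infty<|\theta|_\infty^{nq/(q-1)}\}$.

Chen and Harada \cite[Thm.~1.2, Cor.~1.3]{CH23} proved independence of values of CPLs under conditions on the valuations of the arguments at every place. The arguments must vanish at all places above $\infty$ and have poles of order less than $q$ elsewhere. The following results need no hypothesis on valuations beyond convergence.

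\begin{thm}\label{Thm:List}
Let $p\nmid n$ and $\ell<n$. As $(\alpha_1,\dots,\alpha_\ell)$ runs through $\mathbb{D}_n^\ell$, the space
\[
\{(c_0,\dots,c_\ell)\in k^{\ell+1}\mid c_0\tilde\pi^n+c_1\Li_n(\alpha_1)+\dots+c_\ell\Li_n(\alpha_\ell)=0\}
\]
takes only finitely many values.
\end{thm}

\begin{thm}\label{Thm:Trdeg}
Let $\ell\ge1$, and let $\mathcal{N}$ be a finite set of positive integers prime to $p$, with least element $n_0$. There is a nonzero polynomial $\Phi\in A[X_1,\dots,X_\ell]$ such that
\[
\trdeg_{\kb}\kb\bigl(\tilde\pi,\ \Li_n(\alpha_i)\mid n\in\mathcal{N},\ 1\le i\le\ell\bigr)\ \ge\ 1+\ell\,|\mathcal{N}|-\lfloor\ell/n_0\rfloor
\]
for every $\alpha\in\mathbb{D}_{n_0}^\ell$ with $\Phi(\alpha)\ne0$. In particular, if $\ell<n_0$ then all these numbers are algebraically independent.
\end{thm}

The condition $\ell<n$ and the term $\lfloor\ell/n_0\rfloor$ are best possible (Remark~\ref{Rem:Sharp}). Weights divisible by $p$ reduce to smaller weights through the identity $\Li_{pn}(z^p)=\Li_n(z)^p$. Keeping all arguments but one fixed gives the next statement.

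\begin{cor}\label{Cor:Fixed}
Let $n\ge2$ be prime to $p$, and let $\beta_1,\dots,\beta_s\in\mathbb{D}_n$. Only finitely many $\alpha\in\mathbb{D}_n$ have $\Li_n(\alpha)$ algebraic over $\kb(\tilde\pi,\Li_n(\beta_1),\dots,\Li_n(\beta_s))$.
\end{cor}

For a finite place $v$ of $k$, extended to $\kb$, Chang and Mishiba \cite{CM19} defined the $v$-adic value $\Li_n(\alpha)_v$ for all $\alpha\in\kb$ with $|\alpha|_v\le1$.

\begin{thm}\label{Thm:vadic}
Let $p\nmid n$ and $\ell\ge1$. There is a nonzero $\Phi\in A[X_1,\dots,X_\ell]$ such that
\[
\dim_k\Span_k\{\Li_n(\alpha_1)_v,\dots,\Li_n(\alpha_\ell)_v\}\ge\ell-\lfloor\ell/n\rfloor
\]
for every finite place $v$ and every $\alpha\in\kb^\ell$ with all $|\alpha_i|_v\le1$ and $\Phi(\alpha)\ne0$. In particular, for $n\ge2$ the algebraic zeros of $\Li_n(\cdot)_v$ lie in a finite set independent of $v$.
\end{thm}

\subsection{Organization}
Section~2 describes the $t$-motive of $E$ and proves the algebraic lemmas and height estimates that we need. Section~3 carries out the two parts of the argument and proves Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:Relations}. Section~4 deduces the statements on CPLs.

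\section{Preliminaries}

\subsection{Notation}
\begin{itemize}
\item $g:=n_1+\dots+n_\ell=\dim E$.
\item $R_B:=\{(b_i)\in B^\ell\mid b_i=b_j\text{ whenever }n_i=n_j\}$ for a commutative ring $B$. This ring acts on $B^\ell$ componentwise. We put $R:=R_{\bA}$.
\item $b^{\bn}:=(b^{n_1},\dots,b^{n_\ell})\in R_B$ for $b\in B$.
\item $\Pi_j:=\prod_{i=0}^{j-1}(t-\theta^{q^i})$.
\item $\deg m:=\max_i\deg_t(m_i)/n_i$ for $m\in F\Lt^\ell$, where $F\supset k$ is a field. We give $F\Lt^\ell$ the $1/t$-adic topology.
\item $m^{(j)}$ is obtained from $m$ by raising each coefficient to the power $q^j$.
\item $\tau m:=(t-\theta)^{\bn}m^{(1)}$. Thus $\tau^jm=\Pi_j^{\bn}m^{(j)}$ and $\deg\tau m=\deg m+1$.
\end{itemize}
All tensor products are over $\Fq$ unless another ring is indicated.

\subsection{The $t$-motive of a product of tensor powers}
Put $M=\kb[t]^\ell$, with standard basis $e_1,\dots,e_\ell$. Let $x$ denote the first coordinate on any $\bC^{\otimes n}$. For $P\in E(\kb)$ define
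\[
\Bigl\langle\sum_{i,j}c_{ij}t^je_i,\ P\Bigr\rangle=\sum_{i,j}c_{ij}\,x([t^j]P_i).
\]
The coordinates of $P_i$ are the numbers $\pr{(t-\theta)^je_i}{P}$ with $0\le j<n_i$, and
\begin{equation}\label{Eq:Frob}
\pr{\tau m}{P}=\pr{m}{P}^q.
\end{equation}
In this way $M$ is the module of $\Fq$-linear polynomials on $E$, that is, Anderson's $t$-motive of $E$ \cite{And86}. It is free of rank $g$ over the left and right principal ideal domain $\kb[\tau]$. A \emph{submodule} of $M$ will mean a $\kb[\tau]$-submodule. Any submodule $U$ is free, and its zero set has codimension $\rank U$.

For each $P$ we choose points $P_{(0)}=P,P_{(1)},\dots$ with $[t]P_{(j+1)}=P_{(j)}$, and put $\pr{t^{-j}m}{P}=\pr{m}{P_{(j)}}$. This extends the pairing and \eqref{Eq:Frob} to $\kb[t^{\pm1}]^\ell$.

The module $G(P)$ is an $R$-submodule of $\bA^\ell$. A vector $z\in\bA^\ell$ belongs to it if and only if $\pr{rz}{P}=0$ for all $r\in R$ with $\deg r<1$. For any $R$-submodule $G=\bigoplus_nG_n$ of $\bA^\ell$, put $I_G=\kb\otimes G$. This is a submodule of $M$ of rank $\sum_nn\rank_{\bA}G_n$, and its zero set is $B_G=\{P\mid G\subset G(P)\}$. Since $\theta$ is transcendental over $\Fq$,
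\begin{equation}\label{Eq:Inj}
\tau\text{ and all }\Pi_j\text{ act injectively on }M/I_G=\kb\otimes(\bA^\ell/G).
\end{equation}
By the theory of elementary divisors, an automorphism of $E$ given by invertible matrices over $\bA$, one in each weight, carries $B_G$ to $\prod_i\ker[a_i]$ for some $a_i\in\bA$. Hence a proper special subvariety $S$ is a torsion translate of a product of fewer than $\ell$ factors. The special subvarieties of that product correspond to the special subvarieties of $E$ contained in $S$.

\begin{lem}\label{Lem:Moore}
Let $F\supset k$ be a field and $N\subset F\Lt^\ell$ an $F$-subspace with $\tau N\subset N$. Let $m=\sum_{a=1}^Jv_az_a$, where $z_a\in\Fq[t^{\pm1}]^\ell$ and the $v_a\in F$ are linearly independent over $\Fq$. Suppose that $rm\in N$ for all $r\in R$ with $\deg r<J+1$. Then $\tau^J(rz_a)\in N$ for all $a$ and all $r\in R$ with $\deg r<1$.
\end{lem}

\begin{proof}
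Let $\deg r<1$ and $0\le j<J$. The element $(\Pi_J/\Pi_j)^{\bn}r$ is an $F$-linear combination of elements $r'\in R$ of degree less than $J+1$. Since $r'\tau^jm=\tau^j(r'm)\in N$, we obtain
\[
\sum_av_a^{q^j}\tau^J(rz_a)=(\Pi_J/\Pi_j)^{\bn}\,r\,\tau^jm\in N.
\]
The Moore matrix $(v_a^{q^j})$ is invertible.
\end{proof}

The next lemma is an Artin--Rees property which is uniform in $G$.

\begin{lem}\label{Lem:AR}
For each submodule $U\subset M$ there is an integer $s(U)\ge1$ such that
\[
U\cap\bigl(I_G+\tau^{j+s(U)}M\bigr)\subset(U\cap I_G)+\tau^jU
\]
for all $R$-submodules $G\subset\bA^\ell$ and all $j\ge0$.
\end{lem}

\begin{proof}
Put $Y=M/(U+I_G)$. Choose $\ell$ generators of $G$ over $\bA$, allowing zero. Let $\beta$ be the list of their Taylor coefficients of order less than $g$ at $t=\theta$. Their Taylor coefficients at $t=\theta^{q^i}$ are the $q^i$-th powers of these. Apply the Chinese remainder theorem to $M/\tau^jM=M/\Pi_j^{\bn}M$. It shows that $\dim_{\kb}Y/\tau^jY$ is the dimension $\delta_j(\beta)$ of the cokernel of a matrix whose entries are polynomials in $\beta$, depending only on $U$ and $j$.

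For $0\le r\le g$, the sets $\{\beta\mid\delta_j(\beta)\ge(r+1)j\text{ for }1\le j\le s\}$ are Zariski closed in an affine space and decrease with $s$. Choose $s=s(U)$ beyond which all these chains are constant.

The module $Y$ is the direct sum of a free module of some rank $r$, a finite-dimensional module on which $\tau$ is bijective, and modules $\kb[\tau]/(\tau^{d_i})$. Thus $\delta_j(\beta)=rj+\sum_i\min(d_i,j)$. If some $d_i\ge s$, then $\delta_j(\beta)\ge(r+1)j$ for $j\le s$, and hence for all $j$. This is absurd. So $\tau^s$ kills the $\tau$-power torsion of $Y$.

Now let $u\in U$ with $u\equiv\tau^{j+s}y\pmod{I_G}$. The class of $y$ in $Y$ is $\tau$-power torsion, so $\tau^sy\equiv u'\pmod{I_G}$ for some $u'\in U$. Then $u-\tau^ju'\in U\cap I_G$.
\end{proof}

The hypothesis $p\nmid n_i$ enters through the following lemma. Let $K/k$ be finite and separable. For a finite place $w$ of $K$ of degree $f$ over $\Fq$, let $a_w\in\bA$ be the reduction of $\Pi_f$ modulo $w$.

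\begin{lem}\label{Lem:Algebra}
\begin{enumerate}
\item For every $f_0$, the $\Fq$-algebra generated by the $a_w^{\bn}$ with $\deg w>f_0$ contains $bR$ for some nonzero $b\in\bA$.
\item For every $s\ge1$, the closed $\Fq$-span of the $u^{\bn}$ with $u\in1+t^{-s}\Fq\Ot$ is open in $R_{\Fq\Ot}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\mathcal{B}$ be this algebra and $\beta=a_w^{\bn}$ one of its generators. The ring $R$ is finite over $\Fq[\beta]$. It therefore suffices to show that $\mathcal{B}'=\mathcal{B}\otimes_{\Fq[\beta]}\Fq(\beta)$ is all of $R_{\Fq(t)}$, which is a product of copies of $\Fq(t)$ indexed by the weights.

By L\"uroth's theorem, the projection of $\mathcal{B}'$ to the factor of weight $n$ is $\Fq(y)$ for a polynomial $y$. By Chebotarev's theorem, for infinitely many $D$ the $a_w$ include $\gg q^D/D$ irreducible polynomials $a$ of degree $D$. Take $D>\max(f_0,\deg_ty)$. For each such $a$ we have $a^n=\gamma(y)$ with $\gamma$ a polynomial. Since $(a^n)'\ne0$, we have $y'\ne0$. If $\gamma_0$ is an irreducible factor of $\gamma$, then $\gamma_0(y)$ is a constant times a power of $a$, and its derivative $\gamma_0'(y)y'$ is prime to $a$. Hence $a\in\Fq[y]$. Counting gives $\deg_ty=1$, so the projection is surjective.

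Suppose that the projections of weights $n$ and $n'$ have the same kernel. Then an $\Fq$-automorphism of $\Fq(t)$ sends $a_w^n$ to $a_w^{n'}$, and comparing degrees gives $n=n'$. The Chinese remainder theorem finishes the proof.

(2) A continuous linear functional on $R_{\Fq\Ot}$ sends $(x_n)_n$ to the constant term of $\sum_nf_nx_n$, for some $f_n\in\bA$. Suppose that it kills all the $u^{\bn}$, and that $D=\max_n\deg_tf_n\ge2s$. Replacing $u$ by $u(1+x)$, where $x$ is arbitrary with $\deg_tx<-D/2$, shows that
\[
\deg_t\sum_nnf_nu^n\le D/2.
\]
Use this for finitely many fixed $u$ such that the square matrix $(u^n)_{u,n}$ is invertible. As $p\nmid n$, we get $D\le D/2+O(1)$. So only finitely many functionals kill the span, which is therefore open.
\end{proof}

\subsection{Heights}
For a finite subset $\Sigma$ of a finite extension $L/k$, put
\[
h(\Sigma)=\frac1{[L:k]}\sum_w\deg w\cdot\max\bigl(\{0\}\cup\{-\ord_wx\mid x\in\Sigma\}\bigr),
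\]
where $w$ runs over the places of $L$. This does not depend on $L$, and it does not change when $\Sigma$ is replaced by its $\Fq$-span. The height of a point is that of its set of coordinates. The height of a Laurent polynomial vector is that of its set of coefficients. We need a form of Siegel's lemma which does not involve the degree of $L$.

\begin{lem}\label{Lem:Siegel}
Suppose that $x_1,\dots,x_D\in\kb$ span a $k$-space $W$ of dimension $r<D$, and that $h(\{x_1,\dots,x_D\})\le\eta$. Then the $x_i$ satisfy a nontrivial linear relation with coefficients in $A$ of degree at most $r\eta/(D-r)$.
\end{lem}

\begin{proof}
Let $\mathfrak{D}$ be the supremum of the polar divisors of the $x_i$ in $k(x_1,\dots,x_D)$, and let $(\theta)_\infty$ be the polar divisor of $\theta$. Let $W_j$ be the intersection of $W$ with the Riemann--Roch space of $\mathfrak{D}+j(\theta)_\infty$. Then $W_j=0$ for $j<-\eta$. Elements of $W_j$ which are $\Fq$-independent modulo $W_{j-1}$ are independent over $k$, as one sees from the terms of highest degree in a relation over $A$. So $\dim_{\Fq}W_j\le r(j+\eta+1)$ for $j\ge0$. The $D(j+1)$ elements $\theta^ax_i$ with $0\le a\le j$ lie in $W_j$. They are dependent as soon as $(D-r)(j+1)>r\eta$.
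\end{proof}

For $P\in E(\kb)$ and $s\in\mathbb{R}$, define the $\Fq$-space of \emph{approximate relations}
\[
V_s=V_s(P)=G(P)[1/t]+\{z\in\Fq[t^{\pm1}]^\ell\mid\deg z\le s\}.
\]
It satisfies $rV_s\subset V_{s+\deg r}$ for nonzero $r\in R$.

\begin{lem}\label{Lem:Height}
There is $c=c(E)$ with the following property. Let $P\in E(\kb)$, $H=1+h(P)$ and $s\in\mathbb{R}$. For every finite $\Sigma\subset V_s$,
\[
h\bigl(\{\pr{z}{P}\mid z\in\Sigma\}\bigr)\le c(1+q^sH).
\]
Consequently $h(\pr{m}{P})\le h(m)+c(1+q^sH)$ for every $m\in\kb\otimes V_s$.
\end{lem}

\begin{proof}
For finite $\Sigma\subset\Fq[t^{\pm1}]^\ell$, let $\varphi(\Sigma)$ be the height of the set of all $\pr{rz}{P}$ with $z\in\Sigma$, $r\in R$ and $\deg r<1$. Let $r$ run over the monomial basis of the elements of $R$ of degree less than $1$, and put $y=(\pr{rz}{P})_r$ and $y'=(\pr{t^{\bn}rz}{P})_r$. By \eqref{Eq:Frob},
\[
y^{(1)}=Q_1y'+Q_2y
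\]
for fixed matrices $Q_1,Q_2$ over $A$, with $Q_1$ unitriangular. At each place, therefore, $\log^+|y'|=q\log^+|y|+O(\log^+|\theta|)$. Hence $|\varphi(t^{\bn}\Sigma)-q\varphi(\Sigma)|\le c_0$, with $c_0$ independent of $\Sigma$ and $P$. Iterating gives
\begin{equation}\label{Eq:Tate}
|q^{-j}\varphi(t^{j\bn}\Sigma)-\varphi(\Sigma)|\le c_0\qquad(j\ge0).
\end{equation}

Apply \eqref{Eq:Tate} to $\{e_1,\dots,e_\ell\}$ and sum over $j\le T$. This shows that the set of all $\pr{z}{P}$ with $z\in\bA^\ell$ and $\deg z\le T$ has height $O(q^TH)$. If $\Sigma\subset V_s$ and $j$ is large, every element of $t^{j\bn}\Sigma$ is congruent modulo $G(P)$ to an element of $\bA^\ell$ of degree at most $s+j$. So $\varphi(t^{j\bn}\Sigma)=O(q^{s+j}H)$, and \eqref{Eq:Tate} gives the first assertion.

For the second, write $m=\sum v_az_a$, where the $v_a$ form an $\Fq$-basis of the span of the coefficients of $m$. Then every $z_a$ lies in $V_s$.
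\end{proof}

\section{Linear equations on tensor powers of the Carlitz module}

Fix a submodule $U\subset M$. We call $P\in E(\kb)$ \emph{unlikely for $U$} if
\[
\pr{U}{P}=0\quad\text{and}\quad U\cap I_{G(P)}\ne0.
\]
Replacing $U$ by $\tau^jU$ changes neither its zero set nor the condition $U\cap I_G\ne0$. We may therefore assume that $U$ has a basis $u_1,\dots,u_{\rank U}$ in $K[t]^\ell$, where $K/k$ is finite and \emph{separable}. Let $c_U\ge0$ bound the degrees of the $u_b$. The spaces $\tau^jU$, $\tau^jM$ and $I_G$ are spanned by their $K$-rational elements, and so are their sums and intersections.

\subsection{A logarithmic bound}

\begin{prop}\label{Prop:Log}
There is $C=C(U)$ with the following property. If $P$ is unlikely for $U$, then $U\cap I_G\ne0$ for some $R$-submodule $G\subset G(P)$ generated in degree at most $C\log(2+h(P))$.
\end{prop}

\begin{proof}
\emph{Step 1: constants.} Let $\omega_1,\dots,\omega_d$ be a basis of $K/k$, and put $\eta=2c+h(\{\omega_1,\dots,\omega_d\})$. Let $\mathcal{V}\subset K$ be the finite $\Fq$-space of sums $\sum x_i\omega_i$ with $x_i\in A$ of degree at most $3g\eta$. Apply Lemma~\ref{Lem:Algebra}(1) with $f_0=d\,(h(\mathcal{V})+2c)$ to obtain $b$. There is a constant $c_1$ such that every $br$, with $r\in R$ and $\deg r<\dim\mathcal{V}+1$, is an $\Fq$-linear combination of monomials of degree at most $c_1$ in the $a_w^{\bn}$, $\deg w>f_0$. Here the degree of a monomial is its degree as an element of $R$.

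Given $P$, put
\[
s=c_1+\log_q(1+h(P)),\qquad T=\bigl\lceil2c_U+2g(c_U+s+1)+6\ell\deg_tb\bigr\rceil,
\]
and let $W=\{z\in\bA^\ell\cap V_{-s}\mid\deg z<T\}$. Let $G$ be the $R$-module generated by $W\cap G(P)$. We assume that $U\cap I_G=0$ and derive a contradiction.

\emph{Step 2: we have $\dim\bigl(U\cap(\kb\otimes W)\bigr)\ge T/2$.} Take a nonzero $\lambda=\sum_bf_b(\tau)u_b$ in $U\cap I_{G(P)}$, and let $D=\max_b\deg_\tau f_b$. The operator $\tau$ is bijective on $\kb\Lt^\ell$ and on its subspace $\kb\Lt\cdot G(P)$. For $i\ge0$, let $\lambda_i\in U$ be the part of $\tau^{i-D}\lambda=\sum_b\tau^{i-D}f_b(\tau)u_b$ in which $\tau$ has nonnegative exponent.

The $\lambda_i$ are linearly independent, since $\lambda_i$ has $\tau$-degree exactly $i$ in the basis $(u_b)$. Moreover
\[
\deg\lambda_i\le i+c_U,\qquad\deg(\lambda_i-\tau^{i-D}\lambda)\le c_U.
\]
Since $\kb\otimes G(P)[1/t]$ is dense in $\kb\Lt\cdot G(P)$, the second inequality gives $\lambda_i\in\kb\otimes V_{c_U}$. At least $T-c_U$ of the $\lambda_i$ have degree less than $T$, and $\dim V_{c_U}/V_{-s}\le g(c_U+s+1)$. The claim follows from the choice of $T$.

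\emph{Step 3: a relation with coefficients in $\mathcal{V}$.} Write $W=W_0\oplus W'$, where $W_0=\{z\in W\mid bz\in G(P)\}$. The subspace $W\cap G(P)$ has codimension at most $\ell\deg_tb\le T/6$ in $W_0$. By our assumption, $U\cap(K\otimes W)$ injects into $K\otimes(W/W\cap G(P))$, and it pairs to zero with $P$. So the $K$-span of $\pr{W'}{P}$ has dimension at most $\dim W'-T/3$. Note also that $\dim W'\le gT$.

Apply Lemma~\ref{Lem:Siegel} to the numbers $\omega_i\pr{z}{P}$, where $z$ runs over a basis of $W'$. Their joint height is at most $\eta$ by Lemma~\ref{Lem:Height}. We obtain
\[
0\ne m\in\mathcal{V}\otimes W',\qquad\pr{m}{P}=0.
\]

\emph{Step 4: Frobenius congruences.} We claim that $\pr{\mu m}{P}=0$ for every monomial $\mu$ as in Step~1. Argue by induction on the number of factors. Write $\mu=a_w^{\bn}\mu'$ and $m'=\mu'm$, and let $f=\deg w$. The coefficients of $m'$ and $\mu m$ lie in $\mathcal{V}$. They are integral at $w$, because $f>d\,h(\mathcal{V})$. Hence the coefficients of $\mu m-\tau^fm'$ vanish at $w$. By induction and \eqref{Eq:Frob},
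\[
y:=\pr{\mu m}{P}=\pr{\mu m-\tau^fm'}{P}.
\]
Both $\mu m$ and $\tau^fm'$ lie in $K\otimes V_{c_1-s}$. By Lemma~\ref{Lem:Height}, any finite set of values $\pr{z}{P}$ with $z\in V_{c_1-s}$ has height at most $2c$. Estimate $y$ by the second expression at the places above $w$, and by the first elsewhere. If $y\ne0$, the product formula gives $f/d\le h(\mathcal{V})+2c$, contrary to $f>f_0$. This proves the claim.

Thus $\pr{rbm}{P}=0$ for all $r\in R$ with $\deg r<\dim\mathcal{V}+1$. Write $m=\sum v_az_a$, where $(v_a)$ is a basis of $\mathcal{V}$ and $z_a\in W'$. Apply Lemma~\ref{Lem:Moore} to $bm$ and to the kernel of $\pr{\cdot}{P}$ on $M$. With \eqref{Eq:Frob} it gives $bz_a\in G(P)$. So every $z_a$ lies in $W_0\cap W'=0$, contradicting $m\ne0$.
\end{proof}

\subsection{A uniform bound}

\begin{prop}\label{Prop:Uniform}
There is $C=C(U)$ such that, whenever $P$ is unlikely for $U$, the module $G(P)$ has a nonzero element of degree at most $C$.
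\end{prop}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being empty. Suppose that the points $P_\nu\in E(\kb)$, $\nu\in\mathbb{N}$, are unlikely for $U$, and that the least degree of a nonzero element of $G(P_\nu)$ tends to infinity. Put $h_\nu=1+h(P_\nu)$. Proposition~\ref{Prop:Log} gives $R$-submodules $G_\nu\subset G(P_\nu)$, generated in degree at most $\epsilon_\nu=C\log(1+h_\nu)$, with $U\cap I_{G_\nu}\ne0$. Since $G_\nu\ne0$, we have $\epsilon_\nu\to\infty$. Hence
\[
h_\nu\to\infty,\qquad\epsilon_\nu/h_\nu\to0.
\]
Choosing a reduced basis in each weight, we get at most $\ell$ generators of $G_\nu$ over $\bA$, all of degree at most $\epsilon_\nu$.

\medskip
\emph{Step 1: a limit seminorm.} Fix a nonprincipal ultrafilter on $\mathbb{N}$. From now on, limits and the words ``almost all'' refer to it. In the ultrapower of $K$, let $F$ be the set of classes of sequences $(x_\nu)$ with $\lim h(x_\nu)/h_\nu=0$. This is a field containing $K$.

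The hyperderivatives $\partial_j$ of $k$, given by $\partial_j\theta^i=\binom ij\theta^{i-j}$, extend uniquely to the separable extension $K$. They satisfy $h(\partial_jx)\le(j+1)h(x)+O_j(1)$. So they act on $F$, and then on $F^{\mathrm{sep}}$. We let them act coefficientwise on series in $1/t$. For $j<q^\kappa$, the operator $\partial_j$ is linear over $q^\kappa$-th powers.

For $m=(m_\nu)\in F[t^{\pm1}]^\ell$ put
\[
\|m\|=\lim h(\pr{m_\nu}{P_\nu})/h_\nu.
\]
This function is subadditive and invariant under $F^\times$, and $\|\tau m\|=q\|m\|$. Lemma~\ref{Lem:Height} gives $\|m\|\le c\,q^{\deg m}$, so it extends continuously to $F\Lt^\ell$. Its zero set $N$ is a closed $F$-subspace with $\tau N\subset N$.

Let $Z$ be the saturation in $\bA^\ell$ of the $R$-module $\{z\in\bA^\ell\mid Rz\subset N\}$. Then
\begin{equation}\label{Eq:RankZ}
\rank_{\bA}Z<\ell.
\end{equation}
Indeed, otherwise $\lim h([b]P_\nu)/h_\nu=0$ for some nonzero $b\in\bA$. But $[b]\colon E\to E$ is a finite morphism, so $h_\nu=O(1+h([b]P_\nu))$.

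\medskip
\emph{Step 2: the deep part of $N$ is stable under differentiation.} Choose $\Psi=1+\sum_{i\ge1}\psi_it^{-i}$, with $\psi_i\in k^{\mathrm{sep}}$, such that $\Psi^{(1)}=(1-\theta/t)\Psi$. Since $\Psi^{(\kappa)}=t^{-\kappa}\Pi_\kappa\Psi$, we have
\begin{equation}\label{Eq:Nabla}
\nabla_jm:=\Psi^{-\bn}\partial_j(\Psi^{\bn}m)=\Pi_\kappa^{\bn}\,\partial_j(\Pi_\kappa^{-\bn}m)\qquad(j<q^\kappa).
\end{equation}
Thus $\nabla_j$ preserves $F\Lt^\ell$ and $F(t)^\ell$, and it does not increase degrees. Also
\begin{equation}\label{Eq:Horizontal}
\nabla_j(x\,\tau^\kappa m)=\partial_j(x)\,\tau^\kappa m\qquad(x\in F,\ j<q^\kappa).
\end{equation}
The same formulas hold over $K$.

Filter $N$ by degree, and put $\gamma(D)=\dim_FN_{\le D}/N_{<D}$ for $D\in(n_1\cdots n_\ell)^{-1}\mathbb{Z}$. The operator $\tau$ raises degrees by one and raises leading coefficients to the $q$-th power, which preserves their linear independence. Hence $0\le\gamma(D-1)\le\gamma(D)\le\ell$. So there is $D_0\le0$ with $\gamma(D-1)=\gamma(D)$ for all $D\le D_0$.

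Put $N^-=N_{\le D_0}$. Cancelling leading terms one after another shows that, for every $\kappa$, the space $N^-$ is the closed $F$-span of $\tau^\kappa(N_{\le D_0-\kappa})$. By \eqref{Eq:Horizontal}, it follows that $\nabla_jN^-\subset N^-$ for all $j$.

\medskip
\emph{Step 3: we have $N^-\cap F(t)^\ell\subset F(t)\cdot Z$.} Let $m\in N^-\cap F(t)^\ell$. Let $\mathcal{C}\subset F^{\mathrm{sep}}$ be the field of elements killed by all $\partial_j$ with $j\ge1$. The element $\theta$ is transcendental over $\mathcal{C}$.

The equations $\psi_i^q-\psi_i=-\theta\psi_{i-1}$, with $\psi_0=1$, give $|\psi_i|=|\theta|^{1/q+\dots+1/q^i}$ above the infinite place of $\mathcal{C}(\theta)$. So $\mathcal{C}(\theta,\psi_1,\dots,\psi_i)$ has degree $q^i$ over $\mathcal{C}(\theta)$. Consequently $\sigma\mapsto\sigma(\Psi)/\Psi$ identifies $\Gal(\mathcal{C}(\theta,\Psi)/\mathcal{C}(\theta))$ with $1+t^{-1}\Fq\Ot$. Since $m$ is rational in $t$, its coefficients generate a finitely generated extension $F_1$ of $\mathcal{C}(\theta)$. Therefore $\Gal(F_1(\Psi)/F_1)$ is an open subgroup $\Gamma$ of $1+t^{-1}\Fq\Ot$.

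Put $y=\Psi^{\bn}m$, and work modulo terms of degree at most $-T$, for an arbitrary $T$. The $F^{\mathrm{sep}}$-span of the $\partial_jy$ is then finite-dimensional and stable under all $\partial_j$. Its reduced echelon basis has entries in $\mathcal{C}$, because the derivatives of a basis vector vanish in all pivot positions. So this span contains the conjugates $u^{\bn}y$ of $y$, for $u\in\Gamma$. In other words, modulo terms of degree at most $-T$, the vector $u^{\bn}m$ lies in the span of the $\nabla_jm$ over $F^{\mathrm{sep}}$, and hence over $F$. Since $N^-$ is closed, $u^{\bn}m\in N^-$.

By Lemma~\ref{Lem:Algebra}(2), we now have $xm\in N^-$ for all $x\in R_{F\Lt}$ of sufficiently negative degree. Clear denominators and write $\delta m=\sum_{a=1}^Jv_az_a$, where $0\ne\delta\in F[t]$, $z_a\in\bA^\ell$, and the $v_a\in F$ are independent over $\Fq$. For large $i$, Lemma~\ref{Lem:Moore} applies to $t^{-i\bn}\delta m$. As $\|\tau^J\cdot\|=q^J\|\cdot\|$, it gives $r\,t^{-i\bn}z_a\in N$ for all $r\in R$ with $\deg r<1$. The elements $\Pi_j^{\bn}r$, with $j\ge0$ and $\deg r<1$, span $F\otimes R$. Since $\tau N\subset N$, we conclude that $R\,t^{-i\bn}z_a\subset N$. Thus $z_a\in Z$, as required.

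\medskip
\emph{Step 4: many elements of $N$.} Let $s=s(U)$ be given by Lemma~\ref{Lem:AR}, and fix $\kappa\ge1$. In this step, implied constants may depend on $\kappa$ and on the number $T$ below, but not on $\nu$.

By \eqref{Eq:Inj}, we can divide a nonzero element of $U\cap I_{G_\nu}$ by a power of $\tau$ to obtain one outside $\tau U$. Truncating it gives a solution of
\begin{equation}\label{Eq:System}
u=\sum_b\sum_{i<\kappa+s}x_{bi}\,\tau^iu_b\ \in\ I_{G_\nu}+\tau^{\kappa+s}M
\end{equation}
in which the $x_{b0}$ are not all zero. Modulo $\Pi_{\kappa+s}^{\bn}$, condition \eqref{Eq:System} is a linear system over $K$ of bounded size, whose entries have height $O(\epsilon_\nu)$. By Cramer's rule its solution space has a basis of height $O(\epsilon_\nu)$. So \eqref{Eq:System} has a solution $u=u_{\kappa,\nu}\in K[t]^\ell$ with
\[
u\notin\tau U,\qquad h(u)=O(\epsilon_\nu),\qquad\deg u\le\kappa+s+c_U.
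\]
These solutions define an element $\mathbf{u}_\kappa\in F[t]^\ell$. We claim that
\begin{equation}\label{Eq:InN}
\nabla_j\mathbf{u}_\kappa\in N\qquad(0\le j<q^\kappa).
\end{equation}

Fix $j$ and $\nu$, and put $\Delta=\Pi_\kappa^j$. By Lemma~\ref{Lem:AR}, $u$ is the sum of $K$-rational elements of $U\cap I_{G_\nu}$ and of $\tau^\kappa U$. By \eqref{Eq:Nabla} and \eqref{Eq:Horizontal},
\[
m:=\nabla_ju\in\Delta^{-1}I_{G_\nu}+U.
\]
Let $z_a$ be the chosen generators of $G_\nu$. There are $y_a\in K[t]$, with $\deg_ty_a<\deg_t\Delta$, such that $\Delta m\equiv\sum_ay_az_a\pmod{\Delta M}$. This is again a linear system of bounded size with entries of height $O(\epsilon_\nu)$, so we may take $h(y_a)=O(\epsilon_\nu)$. Put
\[
\rho=m-\Delta^{-1}\sum_ay_az_a\ \in\ M\cap(\Delta^{-1}I_{G_\nu}+U).
\]
By \eqref{Eq:Inj}, $\rho\in I_{G_\nu}+U$, and so $\pr{\rho}{P_\nu}=0$. The $z_a$ have coefficients in $\Fq$, so $h(\Delta\rho)=O(\epsilon_\nu)$. Since $\Delta$ is monic, Gauss's lemma gives $h(\rho)=O(\epsilon_\nu)$.

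Let $m_T$ be the sum of the terms of degree greater than $-T$ in the expansion of $m$. Then $h(m_T)=O(\epsilon_\nu)$. Since $m-\rho\in K\Lt\cdot G_\nu$, we have $m_T-\rho\in K\otimes V_{-T}(P_\nu)$. Lemma~\ref{Lem:Height} yields
\[
h(\pr{m_T}{P_\nu})=h(\pr{m_T-\rho}{P_\nu})\le O(\epsilon_\nu)+c(1+q^{-T}h_\nu).
\]
Divide by $h_\nu$, take the limit in $\nu$, and then let $T\to\infty$. This proves \eqref{Eq:InN}.

\medskip
\emph{Step 5: counting.} Let $\pi\colon\bA^\ell\to\bA^\ell/Z$ be the projection. The target has a basis of vectors each of a single weight. So we may regard $\pi$ as a matrix over $\bA$ which respects weights, and it commutes with $\tau$ and with the $\nabla_j$.

Let $Y_\kappa$ be the $F$-span of the vectors in \eqref{Eq:InN}. It lies in $F(t)^\ell\cap N_{\le\kappa+s+c_U}$, and $\pi$ kills $Y_\kappa\cap N^-$ by Step~3. Therefore
\begin{equation}\label{Eq:Linear}
\dim_F\pi(Y_\kappa)\le g\,(\kappa+s+c_U-D_0+1).
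\end{equation}

Fix $a\ge1$ and let $\kappa\ge a+g$. Suppose that $\pi(\mathbf{u}_\kappa)$ is not divisible by $\Pi_a^{\bn}$. Then some entry $f\in F(t)$ of $\Pi_\kappa^{-\bn}\pi(\mathbf{u}_\kappa)$ has a pole at $t=\theta^{q^i}$ for some $i<a$, of order $o\le g$. The function $\partial_{q^ij}f$ has a pole there of order at most $o+j$. Its coefficient of $(t-\theta^{q^i})^{-o-j}$ is $\binom{o+j-1}{o-1}$ times the leading polar coefficient of $f$. By Lucas's theorem this binomial coefficient is $1$ modulo $p$ whenever $q^g\mid j$. So at least $q^{\kappa-a-g}$ of the derivatives of $f$ of order less than $q^\kappa$ have distinct pole orders. By \eqref{Eq:Nabla},
\[
\dim_F\pi(Y_\kappa)\ge q^{\kappa-a-g}.
\]
For large $\kappa$ this contradicts \eqref{Eq:Linear}. Hence, for every $a$ and all sufficiently large $\kappa$,
\begin{equation}\label{Eq:Descent}
u_{\kappa,\nu}\in I_Z+\tau^aM\quad\text{for almost all }\nu.
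\end{equation}

\medskip
\emph{Step 6: descent.} Put $U'=U\cap I_Z$ and $s'=s(U')$. Take $a=s+s'+1$, and choose $\kappa\ge a$ so that \eqref{Eq:Descent} holds. For almost all $\nu$, Lemma~\ref{Lem:AR} applied to $U$ and $Z$ gives
\[
u_{\kappa,\nu}\in u'+\tau^{s'+1}U\quad\text{for some }u'\in U'.
\]
Then $u'\notin\tau U$, and $u'\in I_{G_\nu}+\tau^{s'+1}M$ by \eqref{Eq:System}. Lemma~\ref{Lem:AR} applied to $U'$ and $G_\nu$ gives $u'\in(U'\cap I_{G_\nu})+\tau U'$. Consequently
\[
U'\cap I_{G_\nu\cap Z}=U'\cap I_{G_\nu}\ne0.
\]

A basis of $Z$ consisting of vectors each of a single weight defines a homomorphism $E\to E'$. Here $E'$ is a product of $\rank_{\bA}Z$ tensor powers, and its $t$-motive is $I_Z$. The image of $P_\nu$ in $E'$ has relation module $G(P_\nu)\cap Z$, and we have just shown that it is unlikely for $U'$. By \eqref{Eq:RankZ} and the induction hypothesis, $G(P_\nu)\cap Z$ has a nonzero element of bounded degree for almost all $\nu$. This contradicts the choice of the $P_\nu$.
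\end{proof}

\subsection{The main results}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
We use induction on $\ell$, the case $\ell=0$ being trivial. Choose $P^*\in X(\kb)$ and a submodule $U$ with $X=\{P\mid\pr{U}{P-P^*}=0\}$. For $P\in X(\kb)$ we have
\[
\dim(X\cap S(P))=g-\rank(U+I_{G(P)}).
\]
If $U\cap I_{G(P)}=0$, then \eqref{Eq:Typical} holds with $S=E$.

Otherwise $U\cap I_{G(P)}$ is infinite-dimensional over $\kb$. It therefore has nonzero intersection with the submodule $U_0=\{u\in U\mid\pr{u}{P^*}=0\}$, which has codimension at most one in $U$. So $P$ is unlikely for $U_0$. By Proposition~\ref{Prop:Uniform}, $P$ lies in one of finitely many proper special subvarieties $S_1$. Identify $S_1$ with a product of fewer factors, as in Section~2.2, and apply the induction hypothesis to the $\Fq$-linear subvariety $X\cap S_1$. The resulting finite sets, together with $E$, form $\mathcal{S}$.

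Now let $V\subset X$ be optimal. Choose $P\in V(\kb)$ outside every member of $\mathcal{S}$ that does not contain $V$, and take $S$ as in \eqref{Eq:Typical}. Then $S\supset S(V)\supset S(P)$. For special subvarieties $S'\supset S''$ containing $P$, the dimension theorem gives
\[
\dim(X\cap S')-\dim(X\cap S'')\le\dim S'-\dim S''.
\]
Equality for the pair $(S,S(P))$ forces equality for the pair $(S,S(V))$. Hence the component of $X\cap S$ containing $V$ has defect at most that of $V$, and so it equals $V$. There are finitely many such components.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Relations}]
Each $S\in\mathcal{S}$ is a component of $B_{G^S}$ for some $R$-submodule $G^S\subset\bA^\ell$. Let $C$ bound the $t$-degrees of a set of generators of each $G^S$. If $P$ and $S$ are as in \eqref{Eq:Typical}, then $G^S\subset G(P)$ and
\[
\sum_nn\rank_{\bA}\bigl(G_n(P)/G^S_n\bigr)=\dim S-\dim S(P)\le\dim X.
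\]
This proves the first assertion. If $\dim X<\min_in_i$, then $G(P)$ lies between $G^S$ and its saturation. This leaves finitely many possibilities.
\end{proof}

\section{Carlitz polylogarithms}

\subsection{Relations among CPLs at algebraic points}
For $\alpha\in\kb^\ell$, let $G_n(\alpha)\subset\bA^\ell$ be the module of relations among the points $(0,\dots,0,\alpha_i)$ of $\bC^{\otimes n}$. Let $\exp_n$ be the exponential of $\bC^{\otimes n}$. We use three known results.
\begin{enumerate}
\item (Anderson--Thakur \cite{AT90}.) For $\alpha\in\mathbb{D}_n$ there is $Y\in\mathbb{C}_\infty^n$ with last coordinate $\Li_n(\alpha)$ and $\exp_nY=(0,\dots,0,\alpha)$. The kernel of $\exp_n$ is generated over $\bA$ by a vector with last coordinate $\tilde\pi^n$. The action of $a\in\bA$ on the Lie algebra multiplies the last coordinate by $a(\theta)$.
\item (Yu \cite[Thm.~2.3]{Yu91}.) If $Y\ne0$ and $\exp_nY$ is algebraic, then the last coordinate of $Y$ is transcendental, and in particular nonzero.
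\item (Papanikolas \cite{Pap08} and Chang--Yu \cite{CY07}; see \cite[Thm.~4.2]{Mis17}.) Consider finitely many distinct weights $n$ prime to $p$, and for each of them finitely many values of $\Li_n$ on $\mathbb{D}_n$. Suppose that for each $n$ these values and $\tilde\pi^n$ are linearly independent over $k$. Then $\tilde\pi$ and all the values are algebraically independent over $\kb$.
\end{enumerate}
As in \cite[\S4.1]{CH23}, (1) and (2) give
\begin{equation}\label{Eq:Dictionary}
G_n(\alpha)=\Bigl\{a\in\bA^\ell\ \Big|\ \sum_ia_i(\theta)\Li_n(\alpha_i)\in A\tilde\pi^n\Bigr\}\qquad(\alpha\in\mathbb{D}_n^\ell).
\end{equation}
Together with (3), this gives, for $\alpha\in\mathbb{D}_{n_0}^\ell$,
\begin{equation}\label{Eq:Trdeg}
\trdeg_{\kb}\kb\bigl(\tilde\pi,\Li_n(\alpha_i)\mid n\in\mathcal{N},\ 1\le i\le\ell\bigr)=1+\sum_{n\in\mathcal{N}}\bigl(\ell-\rank_{\bA}G_n(\alpha)\bigr).
\end{equation}

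\begin{proof}[Proof of Theorem~\ref{Thm:List}]
The points $((0,\dots,0,\alpha_i))_i$ form an $\Fq$-linear subvariety of $(\bC^{\otimes n})^\ell$ of dimension $\ell<n$. By Corollary~\ref{Cor:Relations}, $G_n(\alpha)$ takes finitely many values. Fix generators for each of them. By \eqref{Eq:Dictionary}, the space in the theorem is spanned by vectors $(a_0,a_1(\theta),\dots,a_\ell(\theta))$, where $(a_1,\dots,a_\ell)$ is one of these generators and $a_0\in A$. Since $|\Li_n(\alpha_i)|_\infty\le|\alpha_i|_\infty<|\tilde\pi^n|_\infty$, the degree of $a_0$ is bounded as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Trdeg}]
Let $X\subset\prod_{n\in\mathcal{N}}(\bC^{\otimes n})^\ell$ consist of the points $((0,\dots,0,\alpha_i))_{n,i}$. It is $\Fq$-linear of dimension $\ell$. Take $C$ from Corollary~\ref{Cor:Relations}.

Let $n\in\mathcal{N}$, and let $a\in\bA^\ell$ be nonzero with $t$-degree at most $C$. The map $\alpha\mapsto\sum_i[a_i](0,\dots,0,\alpha_i)\in\bC^{\otimes n}$ is not identically zero, because $[a_i]$ has finite kernel when $a_i\ne0$. Choose a nonzero coordinate of this map, and let $\Phi$ be the product of these finitely many polynomials. If $\Phi(\alpha)\ne0$, then $\alpha$ has no nonzero relation of $t$-degree at most $C$. Hence
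\begin{equation}\label{Eq:Count}
\sum_{n\in\mathcal{N}}n\rank_{\bA}G_n(\alpha)\le\ell.
\end{equation}
The theorem now follows from \eqref{Eq:Trdeg}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Fixed}]
Fixing the $\beta_j$ and varying $\alpha$ gives a line in $(\bC^{\otimes n})^{s+1}$. Since $n\ge2$, the module $G_n(\alpha,\beta_1,\dots,\beta_s)$ takes finitely many values. If $\Li_n(\alpha)$ is algebraic over the given field, then by \eqref{Eq:Trdeg} this module contains a relation with nonzero first entry. Fix one such relation in each of the modules that contain one. Each of them is satisfied by only finitely many $\alpha$.
\end{proof}

\begin{rem}\label{Rem:Sharp}
By \cite[Lem.~2.6]{CH23}, the map $\alpha\mapsto\sum_{i=1}^n[t^{i-1}](0,\dots,0,\alpha_i)$ is a linear automorphism of $\kb^n$. The torsion of $\bC^{\otimes n}$ is Zariski dense. Indeed, the $\Fq$-linear polynomials vanishing on it form an ideal of $\kb[t]$, and a nonzero ideal has a finite zero set. The torsion is also relatively compact in $\mathbb{C}_\infty^n$, so the torsion points in any ball around $0$ form a subgroup of finite index, which is still Zariski dense.

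Hence the $\alpha\in\mathbb{D}_n^n$ with $G_n(\alpha)\ne0$ are Zariski dense. Each single nonzero relation holds only on a proper closed subset, so Theorem~\ref{Thm:List} fails for $\ell=n$. Taking $\lfloor\ell/n_0\rfloor$ blocks of $n_0$ arguments shows that the bound in Theorem~\ref{Thm:Trdeg} cannot be improved for any choice of $\Phi$.
\end{rem}

\begin{rem}
The hypothesis $p\nmid n_i$ cannot be dropped from Theorem~\ref{Thm:Main}. On the line $\{(0,\dots,0,\alpha)\}\subset\bC^{\otimes p}$, the endomorphism $[t^p]$ acts by $\alpha\mapsto\theta^p\alpha+\alpha^q$. So this line contains infinitely many torsion points, although it is not special. Compare \cite{Dem15}.
\end{rem}

\subsection{$v$-adic CPLs at algebraic points}
Using the $v$-adic form of Yu's theorem, Chen and Harada \cite[Lem.~4.6]{CH23} proved that
\begin{equation}\label{Eq:vadic}
\dim_k\Span_k\{\Li_n(\alpha_1)_v,\dots,\Li_n(\alpha_\ell)_v\}\ge\ell-\rank_{\bA}G_n(\alpha)
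\end{equation}
for all $\alpha\in\kb^\ell$ with every $|\alpha_i|_v\le1$.

\begin{proof}[Proof of Theorem~\ref{Thm:vadic}]
Take $\Phi$ as in the proof of Theorem~\ref{Thm:Trdeg}, with $\mathcal{N}=\{n\}$. It does not depend on $v$, and \eqref{Eq:Count} holds for every $\alpha\in\kb^\ell$ with $\Phi(\alpha)\ne0$. Combining \eqref{Eq:Count} with \eqref{Eq:vadic} gives the inequality. The last assertion is the case $\ell=1$.
\end{proof}

\end{document}
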